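\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fz{{\mathfrak z}}
\newcommand\fsp{{\mathfrak{sp}}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cW{{\mathcal W}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\tM{{\widetilde M}}
\newcommand\tL{{\widetilde L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand\proof{{\sl Proof. }}
\newcommand\qed{\hspace*{\fill}\hbox{$\Box$}\vspace{2ex}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{de}[theo]{Definition}
\newtheorem{re}[theo]{Remark}
\newtheorem{co}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\begin{document}
\title{A decomposition theorem for compact indefinite hyper-K\"ahler manifolds}
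\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
We extend the Beauville--Bogomolov decomposition to compact hyper-K\"ahler
manifolds of arbitrary signature whose holonomy has only eigenvalues of modulus
one. A finite cover of such a manifold is the product of definite simply
connected hyper-K\"ahler manifolds and a nilmanifold with left-invariant
structure. In signature $(4,4n)$ the nilmanifold is always locally symmetric,
and we determine its possible models.
\end{abstract}

\section{Introduction}

The global theory of Riemannian hyper-K\"ahler manifolds starts from the theorem
of Bogomolov and Beauville \cite{Bo,Be}: a compact one is finitely covered by
the product of a flat torus and a simply connected manifold. For indefinite
metrics a second kind of geometry appears. Alekseevsky and Cort\'es \cite{AC}
found non-flat hyper-K\"ahler symmetric spaces. Kath and Olbrich \cite{KO}
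showed that there are many more, proved that all of them have a nilpotent
transvection group, and classified those of index~$4$. In particular, the
holonomy of these spaces is unipotent. Locally, however, symmetric spaces are
very special, since metrics with unipotent holonomy depend on arbitrary
functions. So one wants to know which of these metrics live on compact
manifolds, and how they can interact with the Riemannian ones.

We answer both questions for manifolds with {\em distal} holonomy. This means
that all eigenvalues of all elements of the holonomy group have modulus one.
The condition holds if the metric is definite, if the holonomy group is
unipotent, and if the metric has index $4$ and admits a parallel null vector
field. We prove that a compact hyper-K\"ahler manifold of any signature has
distal holonomy if and only if a finite cover is a product
$$\cX_+\times\cX_-\times\Gamma\backslash U .$$
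Here $\cX_+$ and $\cX_-$ are simply connected with positive and negative
definite metric, and $U$ is a nilpotent Lie group with a left-invariant
hyper-K\"ahler structure and unipotent holonomy. The precise statement is
Theorem~\ref{main}. Thus compactness removes all functional freedom, and it
separates the Riemannian part of the holonomy from the unipotent part. We assume
neither geodesic completeness nor the existence of a compatible K\"ahler metric.
The holonomy representation need not be completely reducible.

Apart from the Riemannian case, the closest earlier result is Fried's theorem
that a closed {\em flat} affine manifold with distal holonomy is finitely
covered by a nilmanifold \cite{Fr}, which builds on \cite{FGH}. For curved
metrics there are Lorentzian results. Leistner and Schliebner \cite{LS} proved
that compact Ricci-flat pp-waves are plane waves, and Mehidi and Zeghib
\cite{MZ} proved that compact manifolds with a parallel null vector field are
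complete. Local homogeneity does not follow in that setting, nor in the
hypersymplectic one (Remark~\ref{sharp}). A relation between unipotent holonomy
and the structure of flat hypercomplex nilmanifolds appears in \cite{Go}, where
the nilmanifold is given in advance.

Most of the proof uses only the hypercomplex structure. The tangent bundle has a
parallel flag with Euclidean factors (Section~\ref{SDis}), and we go through
these factors one at a time. In Section~\ref{SFlat} a Liouville theorem shows
that flat factors produce a polynomial geometry. In Section~\ref{SLeaf} we prove
that the next factor is flat as soon as it is flat in its own directions. A
factor which is curved in its own directions gives a family of compact
hyper-K\"ahler orbifolds, and Section~\ref{SCurv} shows that this family is
constant. In Section~\ref{SDec} we deduce a structure theorem for all compact
hypercomplex manifolds with distal holonomy, and then the decomposition.

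Section~\ref{S4} treats index $4$. Here the nilmanifold turns out to be locally
symmetric, so the classification in \cite{KO} applies. A dense set of the
symmetric spaces of signature $(4,4)$ occurs. The exceptional space of signature
$(4,12)$ does not. We make no claim about holonomy groups that are not distal,
such as $Sp(p,q)$ with $p,q>0$.

\section{Distal holonomy}\label{SDis}

Let $(M,I_1,I_2,I_3)$ be a connected hypercomplex manifold, $I_3=I_1I_2$. We put
$I_0=\Id$ and $X_\mu=I_\mu X$. The indices $\mu$ and $a$ on these symbols run
through $0,\dots,3$ and $1,2,3$, respectively. The Obata connection $\nabla$ is
the unique torsion-free connection for which the $I_a$ are parallel. For a
hyper-K\"ahler metric of any signature it is the Levi-Civita connection. All
these data are real analytic, by the twistor construction \cite{Sa}. Hence the
holonomy algebra is spanned by the curvature and its derivatives at one point,
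and local parallel tensors and subbundles extend to the universal cover $\tM$
(\cite{KN}, Chapter~II).

Write $TM_\CC=\CC^2\otimes E$ and let $\epsilon$ be the area form of $\CC^2$.
The Bianchi identities say that
\begin{equation}\label{rho}
R(h\otimes a,h'\otimes b)(h''\otimes c)=\epsilon(h,h')\,h''\otimes\rho(a,b,c),
\end{equation}
where $\rho(a,b,c)$ and $(\nabla_{h\otimes d}\rho)(a,b,c)$ are totally symmetric
in the arguments from $E$, see \cite{Sa}. Let $P\subset TM$ be a parallel
$\HH$-subbundle. Then $R(X,Y)Z\in P$ whenever one of $X,Y,Z$ lies in $P$.
So the hypercomplex structure and the connection on $TM/P$ descend to the local
leaf spaces of~$P$.

A $2$-form $F$ is called {\em invariant} if $F(I_aX,I_aY)=F(X,Y)$ for all $a$.
We denote the non-invariant part of a $2$-form by $F_+$. By (\ref{rho}) the
curvature is invariant. An {\em instanton bundle} is a vector bundle with a
positive definite metric and a metric connection of invariant curvature. If it
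is complex or quaternionic, that structure is assumed to be parallel and
orthogonal.

\begin{de}
A linear group is called distal if all eigenvalues of its elements have modulus
one. We call $M$ distal if the full holonomy group of $\nabla$ is distal.
\end{de}

An irreducible distal group is relatively compact \cite{CGu}. Therefore $M$ is
distal if and only if there is a {\em flag}
$$TM=T^0\supset T^1\supset\dots\supset T^r=0$$
of parallel $\HH$-subbundles whose {\em factors} $W_i=T^{i-1}/T^i$ are
quaternionic instanton bundles. From now on $M$ is compact and distal, a flag is
fixed, and $\Gamma=\pi_1(M)$. We also fix a Riemannian metric on $M$ which
induces the given metrics on the factors. For a factor $W=W_{j+1}$ we denote by
$R_W$ the restriction of the curvature of $W$ to $T^j\times T^j$. It is a
section of $\bigwedge^2W^*\otimes\fsp(W)$.

We put $\Box_Xs=\sum_\mu\nabla^2_{X_\mu,X_\mu}s$. Summing over a local
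$\HH$-basis we obtain an elliptic operator, to which the strong maximum
principle applies.

\begin{lm}\label{alg}
\begin{enumerate}
\item[(a)] A bilinear form $b$ is determined by the skew parts of the four forms
$b(\cdot,I_\mu\cdot)$. In particular, the connection coefficients in an
$\HH$-linear coframe $\theta$ are universal linear functions of the coefficients
of $d\theta$.
\item[(b)] If a section $s$ of a complex instanton bundle satisfies
$\nabla_{I_1X}s=i\nabla_Xs$, then $\Box_Xs=0$.
\item[(c)] If $F$ is a bundle-valued $2$-form with $d^\nabla F=0$, then
$\sum_\mu(\nabla_{X_\mu}F)(X_\mu,\cdot)$ is a linear expression in $\nabla F_+$.
\end{enumerate}
\end{lm}
\proof
If the four forms in (a) are symmetric, they are the components of a symmetric
$\HH$-valued form $\hat b$ which is $\HH$-linear in one, hence in each,
argument. Then $ij\,\hat b(X,Y)=\hat b(I_1X,I_2Y)=ji\,\hat b(X,Y)$, so
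$\hat b=0$. For the other parts note that
\begin{equation}\label{swap}
\textstyle\sum_\mu b(I_aX_\mu,X_\mu)=-\sum_\mu b(X_\mu,I_aX_\mu)
\end{equation}
for every $b$, and that $\sum_\mu F(X_\mu,I_aX_\mu)=0$ for invariant $F$. In (b)
this gives $0=\sum R(X_\mu,I_1X_\mu)s=2i\,\Box_Xs$. In (c) it shows that
$\sum d^\nabla F(X_\mu,I_1X_\mu,Y)$ equals
$-2\sum(\nabla_{X_\mu}F)(X_\mu,I_1Y)$ up to terms in $\nabla F_+$.
\qed

Complex instanton bundles are holomorphic bundles on $(M,I_1)$.

\begin{lm}\label{brick}
Let $f:V\to V'$ be a holomorphic map between bundles on $(M,I_1)$ which are
iterated extensions of complex instanton bundles, those in $V$ being flat. If a
complex instanton bundle $W$ is a holomorphic subbundle of $V'$ and lies
pointwise in the image of $f$, then $W$ is flat.
\end{lm}
\proof
By Lemma~\ref{alg}(b) and the maximum principle, holomorphic maps between
complex instanton bundles are parallel. So a non-zero map between irreducible
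ones is an isomorphism which preserves the connections. If a family of objects
in an abelian category has the property that all non-zero maps between them are
isomorphisms, then their iterated extensions form an exact abelian subcategory
with these simple objects (\cite{Ri}, 1.2). We apply this to coherent sheaves.
The cokernel of $f$ is then locally free, so $W$ is a subobject of the image.
By the Jordan--H\"older theorem every irreducible summand of $W$ occurs in $V$.
\qed

\begin{lm}\label{orbit}
Let a unipotent real algebraic group $U$ act algebraically on $\RR^k$. If the
image of a polynomial map $f:\RR^m\to\RR^k$ lies in $U\cdot C$ for a compact set
$C$, then it lies in a single orbit.
\end{lm}
\proof
The Zariski closure $Z\subset\CC^k$ of $U\cdot f(\RR^m)$ is irreducible. An
invariant regular function on $Z$ pulls back to a bounded polynomial on $\RR^m$,
so it is constant. For a unipotent group, invariant rational functions are
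quotients of invariant regular ones and orbits are closed \cite{Ro}. Hence $Z$
is one complex orbit. The real points of an orbit of a unipotent group form one
real orbit.
\qed

\section{Flat factors}\label{SFlat}

\begin{de}
A tower is a hypercomplex structure on $N=V_1\times\dots\times V_j$, where
$V_i=\HH^{n_i}$, together with an $\HH$-linear coframe $\theta_i=dx_i+\eta_i$
such that
$$\nabla\theta_i=-\sum_{l<i}\alpha_{il}\otimes\theta_l .$$
Here $\eta_i$ and $\alpha_{il}$ are required to be polynomial $1$-forms on
$V_1\times\dots\times V_{i-1}$. A map $N\to N$ is called triangular if it has
the form $x_i\mapsto A_ix_i+p_i(x_1,\dots,x_{i-1})$ with $A_i\in Sp(n_i)$ and
polynomials $p_i$.
\end{de}

Omitting $V_j$ gives a tower again. The constant vector fields in $V_j$ are
parallel and their flows preserve the coframe. A tensor $s$ is polynomial as
soon as $\nabla s$ is, since $\alpha$ is strictly triangular and we can
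integrate the components one after the other.

Suppose that a finitely generated group acts on $N$ by triangular maps. Give
$x_i$ and $dx_i$ an integer weight $d_i>0$ such that $\eta_i$ and the $p_i$ of
the generators have weighted degree less than $d_i$. On the polynomial forms of
bounded weighted degree the group then acts by block triangular matrices with
orthogonal diagonal blocks. In any such representation
\begin{equation}\label{word}
\|\gamma\|\le C(1+|\gamma|)^C,
\end{equation}
where $|\gamma|$ is the word length.

\begin{lm}\label{liou}
Let $F$ be a smooth closed $2$-form of polynomial growth on a tower. If $F_+$ is
polynomial, then $F$ is polynomial.
\end{lm}
\proof
We use induction on $j$. Let $z\in V_j$. By Lemma~\ref{alg}(c) the form
$\sum\iota_{z_\mu}L_{z_\mu}F$ is polynomial, hence so is its differential
$\sum L_{z_\mu}^2F$. Thus the coefficients of $F$ are harmonic in $x_j$ up to
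polynomials. By the classical Liouville theorem they are polynomials of bounded
degree in $x_j$. Their coefficients are smooth and of polynomial growth, by
interpolation. Therefore $L_zF$ satisfies the same assumptions as $F$, with
smaller degree in $x_j$. By a second induction we may assume that $L_zF$ is
polynomial for all $z\in V_j$.

Put $\beta=\iota_zF$. Then $\beta\circ I_a+\iota_{I_az}F$ is polynomial, so the
four forms $d(\beta\circ I_\mu)$ are polynomial. By Lemma~\ref{alg}(a) the same
holds for $\nabla\beta$, hence for $\beta$. It follows that $F$ differs by a
polynomial form from the pullback of its restriction to $\{x_j=0\}$. The
induction hypothesis applies to this restriction.
\qed

\begin{pr}\label{tower}
Suppose that $W_1,\dots,W_j$ are flat. Then there are a tower $N$ and a
surjective triholomorphic submersion $D:\tM\to N$ whose fibres are the leaves of
$T^j$. These leaves are simply connected. The form $D^*\theta_i$ induces a
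parallel orthonormal trivialization of $W_i$, and $\Gamma$ acts on $N$ by
triangular maps.
\end{pr}
\proof
The case $j=0$ is trivial. Let $D:\tM\to N$ be given for $j-1$. We first claim:
\begin{itemize}
\item[$(*)$] Every $x\in N$ has the form $\gamma x'$ with $x'$ in a fixed compact
set and $|\gamma|\le C(1+|x|)^C$.
\end{itemize}
By (\ref{word}), $D$ grows at most polynomially with the distance from a base
point of $\tM$. Along a curve tangent to $T^{i-1}$ we can change $x_i$ by any
vector $v$, using length $|v|$ and keeping $x_1,\dots,x_{i-1}$ fixed. Doing this
for $i=1,2,\dots$ we reach $D^{-1}(x)$ with polynomially bounded length. Word
length and distance are comparable, so $(*)$ follows.

Since $W_j$ is flat, (\ref{rho}) shows that $R(X,\cdot)$ vanishes on $TM/T^j$
for $X\in T^{j-1}$. So $T\tM/T^j$ descends with its connection to a
$\Gamma$-equivariant bundle on $N$. It is an extension of $TN$ by a trivial
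bundle $V_j$. Choose a smooth $\HH$-linear projection $\theta_j$ onto $V_j$. Then
$\nabla\theta_j=-\sum_{l<j}\alpha_{jl}\otimes\theta_l$ with smooth forms
$\alpha_{jl}$ on $N$. We make them polynomial by descending induction on $l$.

Suppose that $\alpha_{jm}$ is polynomial for $m>l$. For $\gamma\in\Gamma$ write
$\gamma^*\theta=g\theta$. The matrix $g$ is block triangular with constant
diagonal blocks $A_i$. Its rows above the last one are polynomial, and
$$dg_{jm}=\sum_{m<s\le j}g_{js}\,\alpha_{sm}
-\sum_{m\le s<j}(\gamma^*\alpha_{js})\,g_{sm}.$$
By descending induction $g_{jm}$ is polynomial for $m>l$. Put $F=d\alpha_{jl}$.
The equation for $m=l$ shows that
$$c_\gamma=\gamma^*F-A_jFA_l^{-1}$$
is polynomial. This is a cocycle, so its weighted degree is bounded. The span of
$F$ and the polynomial forms of that degree is a representation of the kind
considered in (\ref{word}). Now (\ref{word}) and $(*)$ show that $F$ has
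polynomial growth. Moreover, the curvature component
$F+\sum_{l<s<j}\alpha_{js}\wedge\alpha_{sl}$ is invariant, so $F_+$ is
polynomial. By Lemma~\ref{liou}, $\alpha_{jl}$ is the sum of a polynomial form
and some $df$. Replacing $\theta_j$ by $\theta_j+f\theta_l$ removes $df$ and
does not change $\alpha_{jm}$ for $m>l$.

On $\tM$ we now have $d\theta_j=-\sum\alpha_{jl}\wedge\theta_l$. The right-hand
side is a closed polynomial form on $N$, so it equals $d\eta_j$ with polynomial
$\eta_j$. Hence $\theta_j=dx_j+\eta_j$ for a map $x_j:\tM\to V_j$. The
restriction of $x_j$ to a fibre $L$ of $D$ is a Riemannian submersion of a
complete manifold. So $L$ is diffeomorphic to $L'\times V_j$, and the level sets
$L'$ are connected and simply connected. Finally, $\gamma^*dx_j-A_jdx_j$ is a
closed polynomial form on $N$. Thus $(D,x_j)$ has the required properties.
\qed

A closed union of leaves is called {\em minimal} if each of its leaves is dense
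in it.

\begin{pr}\label{hull}
Suppose that $W_1,\dots,W_j$ are flat.
\begin{enumerate}
\item[(a)] The closure in $M$ of every leaf of $T^j$ is minimal.
\item[(b)] If $j=r$, then a finite cover of $M$ is a nilmanifold
$\Gamma'\backslash U$ with left-invariant hypercomplex structure and unipotent
holonomy. The group $U$ preserves all parallel tensors on this cover and all
parallel sections of its factors.
\end{enumerate}
\end{pr}
\proof
The triangular maps with $\deg p_i<d_i$ form a real algebraic group, which is a
semidirect product of a compact and a unipotent group. Let $\Delta$ be the
closure of the image of $\Gamma$ in it. The words of length at most $n$ stay in a
set whose Haar measure is polynomial in $n$, by (\ref{word}). Hence
$\Delta/\Delta^0$ has polynomial growth, and it is virtually nilpotent
\cite{Gr}. Let $G$ be the identity component of the Zariski closure of $\Delta$.
After passing to a finite cover we may assume that $\Delta\subset G$ and that
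$\Delta/\Delta^0$ is nilpotent.

By Zariski density $\Delta^0$ is normal in $G$, and a term of the lower central
series of $G$ lies in the Zariski closure of $\Delta^0$. This closure acts
trivially on the Lie algebra of $G/\Delta^0$. So $G/\Delta^0$ is nilpotent. By
Malcev's theory $\Delta$ is cocompact in a closed connected subgroup
$G_1\subset G$. Being Zariski dense, $G_1$ contains $[G,G]$ and projects onto
the vector part of $G/[G,G]$. Thus $\Delta\backslash G$ is a compact
nilmanifold. The unipotent radical $U$ of $G$ acts cocompactly on $N$, hence
transitively by Lemma~\ref{orbit}. Write $N=G/H$.

Leaf closures in $M$ correspond to orbit closures of $\Gamma$ in $N$, hence to
orbit closures of $H$ in $\Delta\backslash G$. Translations of a compact
nilmanifold form a distal transformation group \cite{AGH}, and all orbit
closures of such a group are minimal \cite{El}. This proves (a).

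If $j=r$, then $N=\tM$ and $\Gamma=\Delta$ is discrete. So $G$ is nilpotent and
is the product of $U$ and a central torus. A compact group of triangular maps
has a fixed point, by taking centres of mass successively. As the torus commutes
with the transitive group $U$, it is trivial. The lattice $\Gamma$ acts
properly, so $U$ acts properly and therefore freely. All $A_i$ are trivial, so
the holonomy is unipotent. The $I_a$ and the other parallel objects in (b) are
polynomial and $\Gamma$-invariant, hence $U$-invariant.
\qed

\section{Factors with flat leaves}\label{SLeaf}

A section $\psi$ of a quaternionic instanton bundle is called a {\em twistor
section} if $X\mapsto\nabla_X\psi$ is $\HH$-linear. The next proof uses the
function $(1+|\psi|^2)^{-1}$, which is suggested by the harmonic function in
't~Hooft's instanton ansatz.

\begin{lm}\label{twist}
Let $\Gamma$ act by triangular automorphisms on a tower $N$ and by automorphisms
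on a quaternionic instanton bundle over $N$. Then $\Gamma$ acts distally on
every finite-dimensional invariant space of twistor sections.
\end{lm}
\proof
Let $\psi$ be a twistor section and $q=1+|\psi|^2$. By Lemma~\ref{alg}(b) we have
$\Box_Xq=8|\nabla_X\psi|^2$. Moreover,
$\sum(X_\mu q)^2\le4|\nabla_X\psi|^2|\psi|^2$. Therefore $\Box_X(1/q)\le0$ for
all $X$.

Let $\delta_t$ be the dilation $x_i\mapsto t^{d_i}x_i$, and let
$p=\sum|x_i|^{2d/d_i}$ with $d=\prod d_i$. As $t\to\infty$, the coframes
$t^{-d_i}\delta_t^*\theta_i$ converge to $dx_i$ with all derivatives. Hence the
pulled-back structures, $t\ge1$, are uniformly bounded near $\{p=1\}$, where
$dp\ne0$. We have
$$\textstyle\Box_Xp^{-m}=m\,p^{-m-2}\big((m+1)\sum(X_\mu p)^2-p\,\Box_Xp\big).$$
So there is an $m$ such that at each point of $\{p\ge1\}$ some $X$ satisfies
$\Box_Xp^{-m}>0$. Consequently $1/q-c\,p^{-m}$ has no local minimum in
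$\{p>1\}$ if $c>0$. Taking for $c$ the minimum of $1/q$ on $\{p=1\}$ we get
$q\le p^m/c$ on $\{p\ge1\}$. Thus $\psi$ has polynomial growth. By (\ref{word}),
the supremum of $|\gamma^n\psi|$ over a fixed ball grows at most polynomially in
$|n|$, for every $\gamma\in\Gamma$.
\qed

\begin{pr}\label{leaf}
Suppose that $W_1,\dots,W_j$ are flat and that $W=W_{j+1}$ satisfies $R_W=0$.
Then $W$ is flat.
\end{pr}
\proof
{\em Step 1: $R(w,\cdot)$ vanishes on $W$ for $w\in T^j$.} Let $E^i$, $\cW_i$ and
$\cW$ be the complex bundles that correspond to $T^i$, $W_i$ and $W$. The tensor
$\rho$ induces $\sigma:E\times\cW\times\cW\to\cW$, which vanishes on $E^j$ in
its first argument. Suppose that $\sigma\ne0$, and let $i\le j$ be maximal with
$\sigma|_{E^{i-1}}\ne0$. Then $\sigma$ induces a section $s$ of
$\cW_i^*\otimes S^2\cW^*\otimes\cW$. By the symmetry of $\nabla\rho$ it is
parallel along $T^i$. So the restriction $s'$ of $\nabla s$ to $T^{i-1}$ is a
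section of an instanton bundle on $M$, and it is bounded. We have
$$(\nabla_ws')(X)=R(w,X)\cdot s\qquad(w\in T^j,\ X\in T^{i-1}).$$
The right-hand side is quadratic in $s$, hence parallel along $T^j$. Consider an
infinite curve in a leaf of $T^j$ whose velocity is parallel in $W$. Along it
$s'$ is an affine function of the parameter. It follows that $R(w,X)\cdot s=0$.

The complex span $\mathfrak b$ of the skew-Hermitian operators $R(w,X)|_\cW$ is
the span of the operators $s(a,b,\cdot)$. Fix $a$ and put $A_b=s(a,b,\cdot)$.
Since $W_i$ is flat, we have shown that $[B,A_b]=A_{Bb}$ for $B\in\mathfrak b$.
In $[A_b,A_c]=A_{A_bc}$ the left-hand side is skew in $b,c$ and the right-hand
side is symmetric. So both vanish, and $A_dA_bc=A_{A_bc}d=0$. The span
$\mathfrak a$ of the $A_b$ therefore kills $\mathfrak a\cW$. This subspace is
$\mathfrak b$-invariant, hence so is its orthogonal complement. Thus
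$\mathfrak a$ kills the complement too, and $s=0$. This is a contradiction.

{\em Step 2: infinitesimal automorphisms.} Let $D:\tM\to N$ be as in
Proposition~\ref{tower}. By Step~1, $W$ descends to an instanton bundle on $N$.
On a fibre of $D$, a parallel coframe of $W$ integrates to a Riemannian
submersion onto Euclidean space, whose fibres are the leaves of $T^{j+1}$. So the
space $\cY$ of these leaves is a simply connected hypercomplex manifold. It is a
bundle of totally geodesic Euclidean spaces over $N$. Call an $\HH$-frame of
$\cY$ {\em adapted} if it is compatible with the flag and orthonormal on the
factors. Let $\fg$ be the finite-dimensional Lie algebra of vector fields on
$\cY$ whose flows preserve the adapted frames. We claim that every vertical
vector is the value of an element of $\fg$.

By Step~1 and (\ref{rho}), $T\cY$ is flat along the fibres and Jacobi fields
along vertical geodesics are affine. Use a local section and the exponential map
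to identify $\cY$ with $W$. An adapted coframe which is parallel along the fibres
then has the form $(\theta_1,\dots,\theta_j,dw+\beta w+\tau)$, where $\beta$ and
$\tau$ are $1$-forms on $N$. By Lemma~\ref{alg}(a) the components of
$(R,\nabla R,\dots,\nabla^kR)$ on a fixed fibre form a polynomial map $f(w)$.

Let $U'$ be the unipotent radical of the structure group of the adapted frames.
Since $M$ is compact, $f$ takes values in $U'\cdot C$ for a compact set $C$. By
Lemma~\ref{orbit} it takes values in one orbit. Hence every vertical vector has
a lift to the adapted frame bundle which annihilates these components. The
possible lifts form affine spaces that decrease with $k$, so one lift works for
all $k$. In an analytic geometry such a vector is the value of a local
infinitesimal automorphism, which extends to the simply connected manifold $\cY$
(Nomizu, Gromov; see \cite{Me}, Section~3). This proves the claim.

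{\em Step 3: $\Gamma$ acts distally on $\fg$.} For $\xi\in\fg$ the endomorphism
$\nabla\xi$ is $\HH$-linear, preserves the flag, and is skew on the factors.
Filter $\fg$ by the subspaces $\fg^i$ of fields tangent to $T^i$. For $i\le j$
the quotient $\fg^{i-1}/\fg^i$ consists of twistor sections of $W_i$ over $N$.
Let $\xi\in\fg^j$. Then $\nabla_X\nabla\xi=R(X,\xi)$ vanishes on $W$, so
$\nabla\xi|_W$ is parallel. On the parallel endomorphisms of $W$ the group
$\Gamma$ acts orthogonally. If $\nabla\xi|_W=0$, then $\xi$ is a twistor section
of $W$ over $N$. Now Lemma~\ref{twist} applies.

{\em Step 4.} By Step~3 the flat bundle $\tM\times_\Gamma\fg_\CC$ is an iterated
extension of flat unitary bundles. Evaluation maps it holomorphically to
$(TM/T^{j+1},I_1)$. By Step~2 the image contains $W$. So $W$ is flat by
Lemma~\ref{brick}.
\qed

\section{Curved factors}\label{SCurv}

In this section $\cL=T^j$, $\cF=T^{j+1}$ and $W=\cL/\cF$. We do not assume that
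$W_1,\dots,W_j$ are flat. We assume only that {\em all leaf closures of $\cL$ are
minimal}.

On a leaf $L$ of $\cL$, the foliation $\cF$ is Riemannian and our metric is
complete and bundle-like. The local quotients are Riemannian hyper-K\"ahler
manifolds with curvature $R_W$, so they are Ricci-flat. Let
$\fk_x\subset\fsp(W_x)$ be their holonomy algebra at $x$. It is spanned by $R_W$
and its derivatives along $\cL$. By the theorems of de Rham and Berger
(\cite{Bes}, Chapter~10), on the universal cover $\tL$ we have
$$W=W^{(0)}\oplus W^{(1)}\oplus\dots\oplus W^{(s)},\qquad
\fk=\fsp(W^{(1)})\oplus\dots\oplus\fsp(W^{(s)}).$$
Let $\cF'\subset T\tL$ be the preimage of the flat summand $W^{(0)}$. It is a
Riemannian foliation with normal bundle $W'=W^{(1)}\oplus\dots\oplus W^{(s)}$.

We use Molino's theory (\cite{Mo}; see also \cite{AlC}). The leaf closures of a
complete Riemannian foliation on a simply connected manifold are the orbits of an
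algebra of global transverse Killing fields. If that algebra vanishes, the leaf
space is a Riemannian orbifold.

\begin{lm}\label{cg}
The leaf space $\cX_L$ of $\cF'$ is a compact simply connected hyper-K\"ahler
orbifold without non-zero Killing fields.
\end{lm}
\proof
The rank of $W^{(0)}$ is upper semicontinuous and constant on leaves. By
minimality it is constant on $\overline L$, so $W'$ is continuous there. Define a
pseudo-distance $d$ on $\tL$ by measuring only the $W'$-component of curves. Then
$d(x,y)$ is the distance from $x$ to the closure of the leaf of $\cF'$ through
$y$. It is realized by a geodesic orthogonal to $\cF'$.

Suppose that $d$ is unbounded. Choose $d$-minimizing geodesics
$c_n:[-n,n]\to\tL$. A subsequence of their images in $M$ converges to a geodesic
$c$ in a leaf $L'\subset\overline L$. The lift of $c$ to $\tL'$ is
$d$-minimizing on every interval. Indeed, a shorter curve, together with a
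homotopy to the segment of $c$, could be moved to nearby leaves and would shorten
some $c_n$.

We now follow Cheeger and Gromoll \cite{CG}. The Busemann functions
$b_\pm(x)=\lim(t-d(x,c(\pm t)))$ are functions on the local quotients of $\cF'$.
Chaining local quotients along an asymptotic ray gives a Ricci-flat manifold
containing that ray, without conjugate points on it. Laplacian comparison in this
manifold shows that $b_\pm$ are subharmonic in the barrier sense. Their sum is
non-positive and vanishes on $c$. So $b_+$ is harmonic with gradient of length
one, and this gradient is parallel by Bochner's formula. But $\fk$ fixes no
vector in $W'$. This is a contradiction.

Thus $d$ is bounded, and every continuous function which is constant along $\cF'$
attains its maximum. Apply this to the squared length of a transverse Killing
field, which is subharmonic. The field is parallel, hence zero. So the leaf space
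is a compact orbifold. It is simply connected because $\tL$ is.
\qed

\begin{lm}\label{par}
Let $\Sigma\subset M$ be a germ of an analytic submanifold with
$\cL|_\Sigma\subset T\Sigma$ on which $\dim\fk$ is constant. Then the subbundles
$W^{(i)}|_\Sigma$ are parallel.
\end{lm}
\proof
The semisimple subalgebras $\fk_x$, $x\in\Sigma$, form an analytic bundle. So the
orthogonal projection $\Pi$ onto $W^{(i)}$, $i\ge1$, is analytic. Let $L$ be a
leaf meeting $\Sigma$, and continue $\Sigma$ and $\Pi$ along $\tL$. Let $Y$ be a
parallel section of $T\Sigma/\cL$ along $\tL$, and put $\beta=\nabla_Y\Pi$. Then
$$\nabla_w\beta=[R(w,Y),\Pi]\qquad(w\in\cL).$$
So $\beta$ is parallel along $\cF$, and $\Box_w\beta=0$ by Lemma~\ref{alg}(c).

Integrating a parallel coframe of $W^{(0)}$ gives a map from $\tL$ to Euclidean
space. Its restriction to a leaf of $\cF'$ is a complete Riemannian submersion.
Hence each level set meets each leaf of $\cF'$ in exactly one leaf of $\cF$. On a
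level set, $|\beta|^2$ is therefore a subharmonic function on the compact
orbifold $\cX_L$. It follows that $\beta$ is parallel in the directions of $W'$,
so it commutes with $\fk$. On the other hand, $\beta=\beta\Pi+\Pi\beta$
interchanges $W^{(i)}$ and its complement. These have no common
$\fk$-summand, so $\beta=0$.
\qed

Let $\phi(L)$ be the mean value of $|R_W|^2$ over $\cX_L$. For $Z\in TM/\cF$ let
$\kappa_m(Z)$ be the collection of the tensors
$$(w_0,\dots,w_l)\longmapsto(\nabla^l_{w_1,\dots,w_l}R)(w_0,Z)|_W,
\qquad w_i\in W,\quad 0\le l\le m .$$
The next lemma adapts the Duistermaat--Heckman formula \cite{DH} and a special
case of Fujiki's relations \cite{Fu}. Let $4n$ be the rank of $W$.

\begin{lm}\label{fam}
Suppose that $\fk=\fsp(W)$ along $L$, and let $B$ be a small local leaf space of
$\cL$ around a point of $L$.
\begin{enumerate}
\item[(a)] The function $\phi$ is smooth on $B$. There is a constant $K>0$,
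depending only on $n$, such that $\Box_Z\phi^K\ge0$ for all $Z\in TB$.
\item[(b)] If $\phi$ is constant on $B$, then on an open subset of $M$ the common
kernel of the $\kappa_m$ is a parallel complement of $W$ in $TM/\cF$.
\end{enumerate}
\end{lm}
\proof
{\em The family.} Here $\cF'=\cF$. Put $\cX=\cX_L$. By the pair symmetry of $R_W$
and the compactness of $\cX$, some $\kappa_m$ is injective on $W$ along $L$. The
condition $\kappa_m(Z)\perp\kappa_m(W)$ defines a horizontal distribution on the
local leaf spaces of $\cF$ near $L$. The germ of the projection to $B$ continues
along $\tL$. Holonomy maps of $\cF$ along curves in $\tL$ preserve this
projection and the horizontal distribution. Horizontal lifts of rays in $B$
therefore identify the local leaf spaces with products (chart of $\cX$)$\times B$,
in which these holonomy maps have the form $h\times\Id$.

After shrinking $B$ we obtain a hypercomplex structure on $\cX\times B$, with
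triholomorphic projection to $B$ and vertical bundle $W$. Sliding a large compact
part of $\tL$ to the leaf $L'$ given by $b'\in B$ yields a local isometry
$\cX\times\{b'\}\to\cX_{L'}$. It is a covering, so $\phi$ can be computed on the
fibres of $\cX\times B$. In particular, $\phi$ is smooth.

{\em The periods.} Let $\omega_a=\langle I_a\cdot,\cdot\rangle$ be the K\"ahler
forms of the fibres. Choose an $\HH$-linear lift $Z\mapsto\tilde Z$ from $TB$,
and put $A_Z=\nabla\tilde Z|_W$. This is an endomorphism of $W$, and
$A_{I_aZ}=I_aA_Z$. With
$$f(Z)(w,w')=\langle A_Zw,w'\rangle-\langle A_Zw',w\rangle$$
we get, on the fibres,
\begin{equation}\label{dh}
L_{\tilde Z}\,\omega_a=f(I_aZ),\qquad L_{\tilde Z}\,{\rm vol}=\tr A_Z\cdot{\rm vol}.
\end{equation}
So the forms $f(Z)$ are closed. Their classes define an $H^2(\cX,\RR)$-valued
$1$-form $[f]$ on $B$ with $[f]\circ I_a=d[\omega_a]$. The form
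$b=\nabla d[\omega_2]$ is symmetric, and (\ref{swap}) gives
$$\textstyle\Box_Z[\omega_1]=\sum b(Z_\mu,I_3Z_\mu)=0 .$$

Harmonic $(2,0)$-forms on a fibre are parallel, and $Sp(1)$ acts on harmonic
forms. Since the holonomy algebra is $\fsp(n)$, the harmonic representative of
$[f(Z)]$ is
$$\textstyle\sum_al_a(Z)\,\omega_a+f_0(Z)$$
with $f_0(Z)$ invariant, hence primitive of type $(1,1)$. Let
$v=\int\omega_a^{2n}$, which does not depend on $a$. Then
$d\log v=2n\,l_a\circ I_a$ for each $a$. Differentiating $\int\omega_1^{2n}$
twice and using the Hodge--Riemann relations we find
\begin{equation}\label{super}
\Box_Zv\le\frac Cv\sum_\mu(Z_\mu v)^2-c\sum_\mu\|f_0(Z_\mu)\|_{L^2}^2 ,
\end{equation}
where $C,c>0$ depend only on $n$.

The form $\lambda=\tr R_W\wedge R_W$ is $Sp(1)$-invariant, and its class does not
depend on the fibre. The integral $u=\int\lambda\wedge\omega_1^{2n-2}$ is a
non-zero universal multiple of $v\phi$. If $n>1$, the products of
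$\lambda\wedge\omega_1^{2n-3}$ with $f_0(Z)$, $\omega_2$ and $\omega_3$ vanish,
because $I_2$ or $I_3$ changes their sign. So $d\log u=(2n-2)\,l_1\circ I_1$,
which also holds for $n=1$. Thus $\phi$ is a positive constant times $v^{-1/n}$.
Now (\ref{super}) gives (a) for $K\ge nC$.

{\em Proof of (b).} If $\phi$ is constant, so is $v$. Then $l_a=0$, and $f_0=0$
by (\ref{super}). So all $f(Z)$ are exact. Fix a fibre and a vector $Z$. Adding a
vertical field $\xi$ to $\tilde Z$ adds $d(I_\mu\xi)^\flat$ to $f(I_\mu Z)$. Hence
we can make $A=A_Z$ symmetric. By (\ref{dh}) we have $\int\tr A=0$, so by adding
a gradient we can also make $A$ trace-free. Then
$$f(I_aZ)=\langle(I_aA+AI_a)\,\cdot\,,\cdot\,\rangle$$
is exact, primitive and of type $(1,1)$ for $I_a$. It vanishes by the
Hodge--Riemann relations. So $A$ anticommutes with $I_1$, $I_2$ and $I_1I_2$,
which forces $A=0$.

Thus each $Z$ has a unique lift which is parallel along the fibre. It is
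$\HH$-linear in $Z$ and satisfies $R(w,w')\tilde Z=0$. By (\ref{rho}) it is killed
by all $\kappa_m$. So these lifts form the horizontal distribution from above,
which is therefore the common kernel of the $\kappa_m$. By (\ref{dh}) horizontal
flows preserve the forms $\omega_a$. The vertical parts of brackets of horizontal
lifts are then Killing fields of the fibres, so they vanish. Hence the
horizontal distribution defines a product of hypercomplex structures, and it is
parallel.
\qed

\begin{pr}\label{curv}
Suppose that $R_W\ne0$. On a finite cover of $M$ there are a parallel summand
$W^{(1)}\subset W$, on which the restricted holonomy group acts irreducibly, and
a parallel $\HH$-linear map $TM\to W^{(1)}$ which extends the projection
$\cL\to W^{(1)}$.
\end{pr}
\proof
We apply Lemma~\ref{par} to an open set on which $\dim\fk$ is maximal. The bundles
$W^{(1)},\dots,W^{(s)}$ extend to parallel subbundles on $\tM$. They are the only
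irreducible parallel subbundles on which $R_W$ does not vanish, so $\Gamma$
permutes them. After passing to a finite cover and refining the flag we may
assume that $W=W^{(1)}$. Then $\fk=\fsp(W)$ outside a proper analytic subset $S$,
which is a union of leaves. Let $M_1$ be the open set where $\fk\ne0$.

We claim that $S\cap M_1$ has codimension at least $2$. Otherwise there is a
point near which $S$ is a smooth hypersurface $\{t=0\}$, with $\dim\fk$ constant
and positive on it. Lemma~\ref{par} gives a projection $\Pi\ne0,\Id$ which is
parallel along $S$. Choose an analytic vector field $\nu$ with $dt(\nu)=1$ and
$dt(I_a\nu)=0$, and extend $\Pi$ by parallel transport along $\nu$. The $1$-form
$\beta=\nabla\Pi$ vanishes at the points of $S$ and satisfies $\beta(\nu)=0$.
Moreover, $d^\nabla\beta$ is invariant. The kernel of $dt$ is spanned by vectors
$Y$ such that $dt(I_aY)=0$ for some $a$, and for these
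$$d^\nabla\beta(\nu,Y)=d^\nabla\beta(I_a\nu,I_aY).$$
So the $t$-derivative of $\beta$ is a linear combination of $\beta$ and its
tangential derivatives. Hence $\beta$ vanishes to infinite order along $S$, and
$\beta=0$. This contradicts the irreducibility of $W$.

On $M\setminus S$ the function $\phi$ is bounded and positive. Choose leaves $L_k$
with $\phi(L_k)\to\sup\phi$, and points $x_k\in L_k$ with
$|R_W|^2(x_k)\ge\phi(L_k)$. A subsequence converges to a point $x\in M_1$. By
Lemma~\ref{fam}(a), $\phi^K$ is a bounded subsolution of an elliptic operator
near $x$, outside $S$. A closed analytic set of codimension at least $2$ is
polar, hence removable for bounded subsolutions. The upper semicontinuous
extension of $\phi^K$ has a maximum at $x$, so $\phi$ is constant near $x$.

Lemma~\ref{fam}(b) now gives a parallel complement of $W$ in $TM/\cF$ on an open
set. It extends to $\tM$. By analyticity the extension is the common kernel of
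the $\kappa_m$ on a dense set. So it is $\Gamma$-invariant, and the projection
along it is the required map.
\qed

\section{The decomposition theorem}\label{SDec}

We first state the result for hypercomplex manifolds. Factors and base spaces
may be points.

\begin{theo}\label{hyp}
Let $M$ be a compact hypercomplex manifold with distal holonomy. A finite cover
of $M$ admits a triholomorphic submersion with connected fibres onto a compact
simply connected Riemannian hyper-K\"ahler orbifold $\cX$. Each fibre is finitely
covered by a nilmanifold with left-invariant hypercomplex structure and unipotent
holonomy. In particular, $\pi_1(M)$ is virtually nilpotent.
\end{theo}
\proof
Consider all finite covers of $M$, and on them all flags such that the restricted
holonomy group fixes no non-zero vector of $W_1$. Here we allow $W_1=0$. Choose
one for which the rank of $W_1$ is maximal. Lemma~\ref{cg} with $\cL=TM$ shows
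that the leaf space of $T^1$ in $\tM$ is a compact simply connected orbifold $\cX$
with finite isometry group. On a further finite cover we get $\pi:M\to\cX$. Its
fibres are the leaves of $T^1$. They are compact distal hypercomplex manifolds
with factors $W_2,\dots,W_r$.

Let $j\ge1$ be maximal such that $W_2,\dots,W_j$ are flat along every fibre.
Suppose that $j<r$, and put $W=W_{j+1}$. We apply Propositions~\ref{hull}(a) and
\ref{leaf} to the fibres. They show that all leaf closures of $T^j$ are minimal
and that $R_W\ne0$. Proposition~\ref{curv} then yields a parallel surjection
$TM\to W_1\oplus W^{(1)}$ on a finite cover. This contradicts the choice of $W_1$.
So $j=r$, and Proposition~\ref{hull}(b) applies to every fibre. Since $\cX$ is
simply connected, the fundamental group of a regular fibre surjects onto
$\pi_1(M)$.
\qed

\begin{theo}\label{main}
Let $(M,g)$ be a compact hyper-K\"ahler manifold of arbitrary signature. The
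following conditions are equivalent:
\begin{enumerate}
\item[(i)] The holonomy group of $M$ is distal.
\item[(ii)] A finite cover of $M$ is isomorphic to a product of hyper-K\"ahler
manifolds
$$\cX_+\times\cX_-\times\Gamma'\backslash U ,$$
where $\cX_+$ and $\cX_-$ are compact and simply connected with positive and
negative definite metric, respectively, and $\Gamma'\backslash U$ is a
nilmanifold with left-invariant structure and unipotent holonomy group.
\end{enumerate}
\end{theo}
\proof
Clearly (ii) implies (i). Assume (i), and let $\pi:M\to\cX$ be as in
Theorem~\ref{hyp}. We first show that $g$ is non-degenerate on a regular fibre
$M_x$.

Replace $\cX$ by the Borel construction of its bundle of orthonormal
$\HH$-frames. Up to homotopy, $\pi$ becomes a fibration with fibre $M_x$ over a
simply connected space which has the real cohomology of $\cX$. The kernel of
$\pi_1(M_x)\to\pi_1(M)$ is central. So after passing to a finite cover of $M$ we
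may assume that $\pi_1(M_x)$ is nilpotent. Since $M_x$ is aspherical, it has the
homotopy type of a nilmanifold. Its minimal model is therefore
$\bigwedge\mathfrak n^*$ with $\mathfrak n^*$ in degree one and
$\dim\mathfrak n=\dim M_x$.

By the theorem on models of fibrations (\cite{FHT}, Section~15), $M$ has a real
model $A\otimes\bigwedge\mathfrak n^*$, where $A$ is a model of the base. We can
choose $A$ with $A^0=\RR$, $A^1=0$ and $A^k=0$ for $k>\dim\cX$. The class of the
K\"ahler form $\omega=g(I_1\cdot,\cdot)$ is represented by $a+\eta$, where
$a\in A^2$ and $\eta\in\bigwedge^2\mathfrak n^*$. Its top power is a multiple of
$$a^{\dim\cX/2}\,\eta^{\dim M_x/2},$$
and it is not zero. Hence the top power of $\eta$ is not zero, and this element
generates the top cohomology of $M_x$. As $\eta$ represents $\omega|_{M_x}$, the
metric is non-degenerate on $M_x$ at some point. The bundle $\ker d\pi$ is
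parallel, so $g$ is non-degenerate on it everywhere.

Thus $TM=\ker d\pi\oplus(\ker d\pi)^\perp$ is a parallel splitting. The leaves of
the second summand are complete for the metric pulled back from $\cX$, so they
are orbifold coverings of $\cX$. Since $\cX$ is simply connected, they map
isomorphically onto $\cX$. Hence $\cX$ is a manifold and $M=\cX\times M_x$. On
each irreducible de Rham factor of $\cX$, the parallel form $g$ is a non-zero
multiple of the Riemannian metric. Different factors are $g$-orthogonal. We sort
them by sign and apply Proposition~\ref{hull}(b) to $M_x$.
\qed

\begin{co}
A compact hyper-K\"ahler manifold with unipotent holonomy group is locally
homogeneous, and it is finitely covered by a nilmanifold with left-invariant
structure. A compact simply connected hyper-K\"ahler manifold with distal
holonomy is a product of definite ones.
\end{co}

\begin{re}\label{sharp}
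{\rm
The analogous statements fail in nearby geometries. For a periodic function $f$,
the metric $f(z)|dz|^2+2\,{\rm Re}(dz\,d\bar w)$ on a $4$-torus is hypersymplectic
with unipotent holonomy \cite{Pe,Ka}. Its curvature is proportional to $\Delta f$,
so it is not locally homogeneous unless $f$ is constant. Without a parallel
metric, the fibration in Theorem~\ref{hyp} need not be virtually a product.
Swann's hypercomplex torus bundles over K3 surfaces \cite{Sw} are examples.

Distality is not automatic, even for flat metrics. Take a boost of $\RR^{1,1}$
which preserves a lattice. It acts on a flat torus covered by
$\HH\otimes\RR^{1,1}$. The product of the mapping torus with $T^3$ is a flat
hyper-K\"ahler manifold whose fundamental group has exponential growth.}
\end{re}

\section{Classification in the case of signature $(4,4n)$}\label{S4}

As in \cite{KO}, the first entry of the signature is the index. Let $T$ be a
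quaternionic Hermitian space of index $4$, and let $P\subset T$ be a null
$\HH$-line. Put $W=P^\perp/P$ and $Q=T/P^\perp$. The space $W$ is positive
definite. In particular, a parallel null vector field forces the holonomy to be
distal.

Let $\fh$ be the Lie algebra of skew $\HH$-linear maps which act trivially on
$P$, $W$ and $Q$. Let $\fz\subset\fh$ consist of the maps which vanish on
$P^\perp$. Then $\fh\cong W\oplus{\rm Im}\,\HH$ is a quaternionic Heisenberg
algebra with centre $\fz$. Every unipotent subgroup of $Sp(T)$ is conjugate to a
subgroup of $\exp\fh$.

\begin{pr}\label{sym}
If the factor $\Gamma'\backslash U$ in Theorem~\ref{main} has index $4$, then it
is locally symmetric. Either it is flat, or it is locally the product of a flat
Riemannian space and a non-flat hyper-K\"ahler symmetric space of signature
$(4,4)$.
\end{pr}
\proof
Let $T$ be the tangent space at a point $o$. We may assume that the holonomy
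group lies in $\exp\fh$. In the metric case $\rho$ is a totally symmetric quartic.
Hence $R(P,\cdot)=0$, $R(P^\perp,P^\perp)=0$ and $R(P^\perp,T)\subset\fz$.

The group $U$ preserves the parallel frames of $P$, $W$ and $Q$. So a Killing
field $\xi$ from its Lie algebra is described by the pair
$(\xi_o,(\nabla\xi)_o)\in T\oplus\fh$. The bracket is
$$[(X,A),(Y,B)]=(BX-AY,\ R(X,Y)-[A,B]).$$
Since $U$ acts simply transitively, each $X\in T$ is the value of exactly one
such field $\xi_X$.

Suppose that $w=R(X,Y)Z\notin P$ for some $X,Y,Z$. Successive brackets give
\begin{align*}
\xi&=[\xi_X,\xi_Y]\in P^\perp\times(R(X,Y)+\fz),\\
\xi'&=[\xi_Z,\xi]\in(w+P)\times\fz,\\
\xi''&=[\xi_Z,\xi']\in P\times\{C\},\qquad C=R(Z,w).
\end{align*}
We have $g(CX,Y)=g(w,w)\ne0$. So $C$ maps $T$ onto $P$. The brackets
$[\xi_V,\xi'']=(CV,0)$, $V\in T$, therefore exhaust $P\times\{0\}$. Subtracting
one of them from $\xi''$ gives a non-zero field which vanishes at $o$. This is
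impossible.

Thus $R(T,T)T\subset P$. By pair symmetry the covariant curvature tensor is a
tensor on $Q$. It is $U$-invariant, so it is constant in a parallel frame of $Q$.
Hence $\nabla R=0$. The holonomy algebra lies in $\fz$, so a complement of $P$ in
$P^\perp$ splits off as a flat factor.
\qed

The curvature tensors of the symmetric spaces of signature $(4,4)$ are
$\fz$-valued $2$-forms on $Q$. They form a real form of $S^4\CC^2$ \cite{AC}. The
rational tensors are dense in this space.

\begin{pr}\label{ex}
Let $M_R$ be a hyper-K\"ahler symmetric space of signature $(4,4)$ with rational
curvature tensor $R$. There is a compact nilmanifold with unipotent holonomy
which is locally isomorphic to $M_R\times\HH^6$.
\end{pr}
\proof
Let $T=Q\oplus W\oplus P$, where $W=\HH^6$ has one summand for each pair
$\mu<\nu$. Let $e_0,\dots,e_3$ be the standard real basis of $Q$. We define
$\theta(e_\mu)\in W\subset\fh$. In the summand $(\mu,\nu)$ we give $\theta(e_\mu)$
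the component $1$, and we give $\theta(e_\nu)$ the imaginary component for which
$[\theta(e_\mu),\theta(e_\nu)]=R(e_\mu,e_\nu)$. All other components are zero.
Put $\theta=0$ on $W\oplus P$ and
$$[X,Y]=\theta(X)Y-\theta(Y)X .$$
Since $\theta([X,Y])=0$, the Jacobi identity is the Bianchi identity of $R$. We
obtain a nilpotent Lie algebra with rational structure constants, so the simply
connected group has a lattice. The left-invariant connection $\theta$ is
torsion-free and preserves the metric and the $I_a$. Its curvature is $R$, and
its holonomy lies in $\exp\fh$. Finally, $\theta(X)\cdot R=0$, so $R$ is parallel.
\qed

If $\cX_-$ is not a point and the index is $4$, then $\cX_-$ is a K3 surface. In
this case the nilmanifold is Riemannian with unipotent holonomy, so it is a flat
torus. Combining Theorem~\ref{main} and Proposition~\ref{sym} with the list in
\cite{KO}, Theorem~7.4, we arrive at the following result.

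\begin{theo}\label{T4}
Let $M$ be a compact hyper-K\"ahler manifold of index $4$ with distal holonomy,
for instance one with a parallel null vector field. Then a finite cover of $M$ is
the product of a simply connected Riemannian hyper-K\"ahler manifold and a
manifold $M'$ from the following table. Here $M_R$ denotes a non-flat
hyper-K\"ahler symmetric space of signature $(4,4)$.
\begin{center}
\begin{tabular}{|l|c|}
\hline
$M'$ & holonomy algebra\\
\hline\hline
negative definite K3 surface $\times$ flat Riemannian torus & $\fsp(1)$\\
\hline
flat nilmanifold & $0$\\
\hline
nilmanifold modelled on $M_R\times\HH^k$ & $\RR^2$ or $\RR^3$\\
\hline
\end{tabular}
\end{center}
All three cases occur, the last one for a dense set of $R$. The indecomposable
symmetric space of signature $(4,12)$ is never a local factor of $M$.
\end{theo}

\end{document}
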